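\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{DEF}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sub}{\subseteq}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SCDer}{SCDer}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Finite presentations of Lie tori}
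\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal covering of every Lie torus is finitely
presented. This settles the finite presentation problem in all types
and all nullities, including the types $A_1$, $C_\ell$ and $BC_\ell$.
In nullity $n$, a presentation is given by the part of the
multiplication table that lies in degrees of length at most
$720\sqrt n$. The proof uses no classification and works over rings in
which a few small primes are invertible. As applications, we determine
which cores of extended affine Lie algebras are finitely presented, and
we show that every Jordan torus is a finitely presented Jordan algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Finite-dimensional simple Lie algebras and affine Kac--Moody algebras
are defined by finitely many generators and relations, by the theorems
of Serre and of Gabber and Kac \cite{GK81}. They are the extended
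affine Lie algebras (EALAs) of nullity $0$ and $1$, see \cite{AABGP97}.
The problem of finding such presentations in higher nullity goes back
to Saito's work on extended affine root systems \cite{Sa85}. Its
natural objects are the \emph{Lie tori}, which describe the cores of
EALAs up to central extensions \cite{Yo06,Ne04a,Ne04b}. A Lie torus of
nullity at least $2$ often has infinite-dimensional second homology,
and then it cannot be finitely presented. The question is therefore
whether its universal covering, that is, its universal central
extension, is finitely presented.

In nullity $2$, Serre-type presentations were given by Saito and Yoshii
\cite{SY00} for simply laced elliptic Lie algebras and by Yamane
\cite{Ya04} for elliptic Lie algebras of rank at least $2$. In
arbitrary nullity, Yousofzadeh \cite{You08} treated type $B_\ell$, and
Azam, Yamane and Yousofzadeh \cite{AYY10} answered the question for all
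types other than $A$, $C$ and $BC$. Their proof rests on the
recognition theorems for root-graded Lie algebras. Zelmanov and Zhang
\cite{ZZ20} proved that the universal covering of $\fsl_m(A)$ is
finitely presented when $m\geq3$ and $A$ is a finitely presented unital
associative algebra. This covers type $A_\ell$, $\ell\geq2$, with
associative coordinates. To our knowledge, the question has remained
open for general Lie tori of types $A_1$, $C_\ell$ and $BC_\ell$.

In this paper we answer it for all Lie tori. If $L$ is a Lie torus of
nullity $n$, then its universal covering is presented by its
homogeneous elements of degree $\lam\in\Z^n$ with
$|\lam|\leq720\sqrt n$, together with the brackets that stay in this
range (Theorem \ref{fp}). The radius does not depend on the type, the
rank or the coordinate algebra.

The proof has three ingredients. First, every element of degree $\lam$
is a sum of brackets of elements whose degrees are close to $\lam/2$.
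Second, the convexity of a Euclidean ball then shows that a missing
relation of smallest degree is annihilated by the elements whose
degrees point into the ball. Third, the root $\fsl_2$-triples force such
a relation to be central. The induction over growing balls is borrowed
from the work of Bieri and Strebel on metabelian groups \cite{BS80}.
Regarding a first missing relation as a highest weight vector is a
familiar idea in Kac--Moody theory, see \cite{GK81}.

The paper is arranged as follows. Section \ref{tori} contains the
definitions and some elementary facts. In Section \ref{prelim} we
decompose the homogeneous spaces (Proposition \ref{half}) and introduce
the presented algebra. The main results, Theorems \ref{main} and
\ref{fp}, are proved in Section \ref{pres}. Section \ref{appl} gives
the applications to cores of EALAs and to Jordan tori.

Our presentation is not minimal and is not read off from a Dynkin
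diagram, and we have not tried to optimize the constant $720$.

\section{Lie tori}\label{tori}

In this section we fix notation and collect the facts about Lie tori
that we need. They are standard over fields of characteristic zero, see
\cite{Ne11}. We include the proofs because we work over rings.

Let $\Delta$ be a finite irreducible root system, possibly not reduced,
with $0\notin\Delta$. Let $Q$ be its root lattice. A root $\al$ is
\emph{indivisible} if $\al/2\notin\Delta$, and \emph{short} if it has
minimal length. Put
$$b=\max\{\pr{\be}{\al}\mid\al,\be\in\Delta\}.$$
Thus $b=4$ in type $BC$, $b=3$ in type $G_2$, and $b=2$ otherwise.
Throughout, $k$ is a commutative ring in which $(2b)!$ is invertible,
and all Lie algebras are over $k$. Let $\Lam=\Z^n$, $n\geq1$, with
standard basis $\varepsilon_1,\ldots,\varepsilon_n$. We write
$|\cdot|$ for the Euclidean norm on $\mathbb{R}^n$.

Consider a $Q\times\Lam$-graded Lie algebra
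$L=\bigoplus_{\be,\lam}L_\be^\lam$, and put
$L_\be=\bigoplus_\lam L_\be^\lam$ and
$L^\lam=\bigoplus_\be L_\be^\lam$. We refer to $\be$ as the
\emph{weight} and to $\lam$ as the \emph{degree}. An element
$e\in L_\al^\sg$, $\al\in\Delta$, is \emph{invertible} if there is
$f\in L_{-\al}^{-\sg}$, called an \emph{inverse} of $e$, such that
$$[[e,f],x]=\pr{\be}{\al}x\qquad(\be\in Q,\ x\in L_\be).$$
In this case $f$ is invertible with inverse $e$. Set
$\Lam_\al=\{\sg\in\Lam\mid L_\al^\sg\neq0\}$.

\begin{DEF}\label{def}
We call $L$ a \emph{generalized Lie torus} of type $\Delta$ and nullity
$n$ if the following hold.
\begin{itemize}
\item[(T1)] $L_\be=0$ for $\be\notin\Delta\cup\{0\}$.
\item[(T2)] For $\al\in\Delta$ and $\sg\in\Lam$, the module $L_\al^\sg$
is spanned by invertible elements. If $\al$ is indivisible, then
$L_\al^0\neq0$.
\item[(T3)] $L_0=\sum_{\al\in\Delta}[L_\al,L_{-\al}]$.
\item[(T4)] The sets $\Lam_\al$, $\al\in\Delta$, generate $\Lam$.
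\end{itemize}
It is a \emph{Lie torus} if moreover $k$ is a field of characteristic
zero and $\dim L_\al^\sg\leq1$ for all $\al\in\Delta$ and $\sg\in\Lam$.
\end{DEF}

This is the usual notion of a Lie torus \cite{Ne04a,Yo06}. Axiom (T3)
is equivalent to saying that the $L_\al$, $\al\in\Delta$, generate $L$.
By (T2) and (T3), $L$ is perfect.

\begin{exa}\label{integral}
Let $\mathfrak g$ be a tame reduced EALA of rank greater than $1$ and
positive nullity that admits a Chevalley automorphism. By \cite{AFI22},
its core has a $\Z$-form that is generated by a Chevalley system and
whose non-isotropic root spaces are spanned by the members of that
system. Tensoring this form with $k\neq0$ gives a generalized Lie torus
in which each $L_\al^\sg$, $\al\in\Delta$, is a cyclic module.
\end{exa}

The next lemma contains all the $\fsl_2$-theory that we use.

\begin{lem}\label{sl2}
Let $M=\bigoplus_{j\in\Z}M_j$ be a graded $k$-module with $M_j=0$ for
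$j>2b$. Let $E$ and $F$ be endomorphisms of degrees $2$ and $-2$ such
that $[E,F]$ acts on $M_j$ as multiplication by $j$. Then $E^jF^j$ is
bijective on $M_m$ whenever $1\leq j\leq m$. In particular, $F^j$ is
injective on $M_m$ and $M_m=E^jM_{m-2j}$.
\end{lem}

\begin{proof}
For $m\geq1$ put
$$p_m(t)=\prod_{i\geq0,\ m+2i\leq2b}\big(t-(i+1)(m+i)\big).$$
We claim that $p_m(EF)=0$ on $M_m$. This is trivial for $m>2b$. Let
$m\leq2b$ and assume the claim for $m+2$. On $M_m$ we have $FE=EF-m$
and
$$0=F\,p_{m+2}(EF)\,E=FE\,p_{m+2}(FE).$$
Since $p_m(t)=(t-m)p_{m+2}(t-m)$, the claim follows.

Induction on $j$ gives $(EF)F^j=F^j\big(EF+j(m-j-1)\big)$ on $M_m$, so
$$E^{j+1}F^{j+1}=E^jF^j\big(EF+j(m-j-1)\big)\quad\text{on }M_m.$$
For $0\leq j<m$, $i\geq0$ and $m+2i\leq2b$, the integer
$$(i+1)(m+i)+j(m-j-1)=(i+j+1)(m+i-j)$$
is a product of two integers between $1$ and $2b$. Hence
$p_m(-j(m-j-1))$ is a unit of $k$, and $EF+j(m-j-1)$ is bijective on
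$M_m$.
\end{proof}

Let $L$ be a generalized Lie torus, and let $e\in L_\al^\sg$ be
invertible with inverse $f$. Lemma \ref{sl2} applies to $M=L$,
$E=\ad e$ and $F=\ad f$. As $E^jF^j$ preserves each $L_\be^\mu$, we get
\begin{equation}\label{onto}
L_\be^\mu=(\ad e)^j\,L_{\be-j\al}^{\mu-j\sg}
\qquad\text{for }1\leq j\leq\pr{\be}{\al}.
\end{equation}

\begin{lem}\label{six}
If $\be\in\Delta$ is indivisible, then $6\Lam\sub\Lam_\be$.
\end{lem}

\begin{proof}
Let $\al,\be\in\Delta$ be arbitrary and put $m=\pr{\be}{\al}$. Formula
\eqref{onto}, applied to $e$ if $m>0$ and to $f$ if $m<0$, gives
$\Lam_\be-m\Lam_\al\sub\Lam_{\be-m\al}$. Since $0\in\Lam_\al$ for
indivisible $\al$, the set $\Lam_\be$ depends only on the Weyl group
orbit of $\be$. Also $\Lam_\al=-\Lam_{-\al}=-\Lam_\al$. Therefore
\begin{equation}\label{trans}
\Lam_\be+\pr{\be}{\al}\,\Z\Lam_\al=\Lam_\be,
\end{equation}
where $\Z\Lam_\al$ is the subgroup generated by $\Lam_\al$.

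The short roots form one orbit. Let $S$ be the common value of
$\Lam_\be$ on this orbit, so that $0\in S$. If $\al$ is not short, there
is a short $\be$ with $\pr{\be}{\al}=1$, and \eqref{trans} gives
$\Lam_\al\sub S$. By (T4), $S$ generates $\Lam$. Finally, if $\be$ is
indivisible, then $0\in\Lam_\be$ and there is a short $\al$ with
$\pr{\be}{\al}\in\{1,2,3\}$. Now use \eqref{trans} again.
\end{proof}

A \emph{covering} of $L$ is a surjective homomorphism from a perfect
Lie algebra onto $L$ with central kernel. Since $L$ is perfect, it has
a universal covering $u:\widehat L\to L$. Here $\widehat L$ is the
quotient of $\bigwedge^2L$ by the span of the elements
$[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y$, and $u(x\wedge y)=[x,y]$.
For $w\in\widehat L$, the operator $\ad w$ is induced by the natural
action of $u(w)$ on $\bigwedge^2L$. Every covering of $\widehat L$ is
an isomorphism. See \cite{vdK73} for these facts.

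\begin{lem}\label{uce}
The algebra $\widehat L$ is a generalized Lie torus of the same type
and nullity as $L$, and $u$ maps $\widehat L_\ga^\lam$ bijectively onto
$L_\ga^\lam$ for $\ga\neq0$.
\end{lem}

\begin{proof}
The algebra $\widehat L$ inherits a $Q\times\Lam$-grading, and its
weights are sums of two elements of $\Delta\cup\{0\}$. If
$e\in L_\al^\sg$ has inverse $f$, then every preimage of $[e,f]$ acts
on $\widehat L_\ga$ by $\pr{\ga}{\al}$. For a weight $\ga\neq0$ there
is an indivisible $\al$ with $0<\pr{\ga}{\al}\leq2b$, and this integer
is a unit of $k$. So the central ideal $\ker u$ lies in $\widehat L_0$.
This proves the last assertion together with (T1), (T2) and (T4). The
subalgebra generated by the $\widehat L_\al$, $\al\in\Delta$, maps onto
$L$. Hence it contains $[\widehat L,\widehat L]=\widehat L$, which
gives (T3).
\end{proof}

\section{Preliminary results on homogeneous spaces}\label{prelim}

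In this section and the next, $L$ is a generalized Lie torus of nullity
$n$, and
$$D=12\sqrt n,\qquad R=60D=720\sqrt n.$$
We shall use that, for a positive integer $c$, every point of
$\mathbb{R}^n$ is within $c\sqrt n/2$ of any given coset of $c\Lam$.

For centreless Lie tori, the dimensions of the spaces $L_0^\lam$ are
known to be bounded, see \cite{Ne04a} and
\cite[Proposition 1.4.2]{ABFP09}. We need to know in addition where the
degrees of a spanning set of brackets can be placed.

\begin{pro}\label{half}
Let $\lam\in\Lam$.

{\rm(i)} Let $\be\in\Delta$, and let $\al$ be the indivisible root with
$\be\in\{\al,2\al\}$. Then
$L_\be^\lam=[L_\al^\sg,L_{\be-\al}^{\lam-\sg}]$ for every
$\sg\in6\Lam$.

{\rm(ii)} $L_0^\lam$ is the sum of the modules
$[L_\be^\mu,L_{-\be}^{\lam-\mu}]$ with $\be\in\Delta$ and
$|\mu-\lam/2|\leq D$.

{\rm(iii)} $L^\lam$ is the sum of the modules $[L^\mu,L^{\lam-\mu}]$
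with $|\mu-\lam/2|\leq D$.
\end{pro}

\begin{proof}
Part (i) follows from Lemma \ref{six} and \eqref{onto} with $j=1$.
Part (iii) follows from (i) and (ii).

(ii) Put $B(\be,\mu)=[L_\be^\mu,L_{-\be}^{\lam-\mu}]$, and let $B$ be
the sum in the statement. By (T3), it suffices to prove that
$B(\be,\mu)\sub B$ for all $\be\in\Delta$ and $\mu\in\Lam$. Let $\al$
be as in (i), and put $m=\pr{\be}{\al}\in\{2,4\}$.

Take $\sg\in6\Lam$ with $|\sg-\lam/2|\leq D$. Choose an invertible
$e\in L_\al^\sg$ and put $E=\ad e$. By \eqref{onto}, $B(\be,\mu)$ is
spanned by the elements $[E^mx,y]$ with $x\in L_{-\be}^{\mu-m\sg}$ and
$y\in L_{-\be}^{\lam-\mu}$. Since $E$ is a derivation,
$$[E^mx,y]-(-1)^m[x,E^my]\in E\big(L_{-\al}^{\lam-\sg}\big)
\sub B(\al,\sg)\sub B.$$
As $E^my\in L_\be^{\lam-\mu+m\sg}$, we obtain
\begin{equation}\label{refl}
B(\be,\mu)\sub B+B(\be,\lam-\mu+m\sg).
\end{equation}

Now fix $\sg\in6\Lam$ with $|\sg-\lam/2|\leq3\sqrt n$. Then
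$\sg'=\sg\pm6\varepsilon_i$ is also within $D$ of $\lam/2$. Applying
\eqref{refl} first with $\sg$ and then with $\sg'$ gives
$$B(\be,\mu)\sub B+B(\be,\mu\pm6m\varepsilon_i).$$
Thus $B(\be,\mu)\sub B+B(\be,\mu')$ for all $\mu'\in\mu+6m\Lam$. This
coset contains a point within $3m\sqrt n\leq D$ of $\lam/2$.
\end{proof}

\begin{DEF}\label{defP}
Put $L^{\leq R}=\bigoplus_{|\lam|\leq R}L^\lam$. Let $P(L)$ be the Lie
algebra with generators $\tilde x$, $x\in L^{\leq R}$, subject to the
relations saying that $x\mapsto\tilde x$ is $k$-linear and that
\begin{equation}\label{rel}
[\tilde x,\tilde y]=\widetilde{[x,y]}\qquad
(x\in L^\mu,\ y\in L^\nu,\ \ |\mu|,|\nu|,|\mu+\nu|\leq R).
\end{equation}
\end{DEF}

The algebra $P(L)$ is graded by $Q\times\Lam$, and $\tilde x\mapsto x$
defines a graded homomorphism $\pi:P(L)\to L$.

\begin{lem}\label{gen}
The algebra $P(L)$ is perfect, and it is generated by the elements
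$\tilde x$ with $x\in L_\be^\tau$, $\be\in\Delta$ and $|\tau|\leq2D$.
The map $\pi$ is surjective.
\end{lem}

\begin{proof}
In Proposition \ref{half}(ii),(iii), both $\mu$ and $\lam-\mu$ have
norm at most $|\lam|/2+D$. For $|\lam|\leq R$ this bound is at most
$R$, so these decompositions hold in $P(L)$ as well. In particular,
$P(L)$ is perfect. If $|\lam|>2D$, the bound is smaller than $|\lam|$.
By induction on the norm, both $P(L)$ and $L$ are generated in degrees
of norm at most $2D$, and so $\pi$ is surjective. If $|\lam|\leq2D$,
the bound is at most $2D$, and part (ii) allows us to omit the
generators of weight $0$.
\end{proof}

\section{Presentation of the universal covering}\label{pres}

We keep the notation of Section \ref{prelim}.

\begin{thm}\label{main}
For every generalized Lie torus $L$, the homomorphism $\pi:P(L)\to L$
is a covering.
\end{thm}

\begin{proof}
Let $Z$ be the intersection of $\ker\pi$ with the centre of $P(L)$. It
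is a graded ideal. Put $P=P(L)/Z$, and denote the induced map $P\to L$
by $\pi$ again. By Lemma \ref{gen}, we have to show that this map is
injective. If $z\in P(L)$ and $[z,P(L)]\sub Z$, then $z$ commutes with
$[P(L),P(L)]=P(L)$. Hence
\begin{equation}\label{nocentre}
\text{no non-zero element of $\ker(\pi:P\to L)$ is central in $P$.}
\end{equation}

Let $\Omega\sub\Lam$ contain all points of norm at most $R$. By a
\emph{section over $\Omega$} we mean a $Q\times\Lam$-graded linear map
$s:\bigoplus_{\mu\in\Omega}L^\mu\to P$ such that $\pi s$ is the
identity, $s(x)=\tilde x+Z$ for $x\in L^{\leq R}$, and
\begin{equation}\label{sec}
[sx,sy]=s[x,y]\qquad
(x\in L^\mu,\ y\in L^\nu,\ \ \mu,\nu,\mu+\nu\in\Omega).
\end{equation}
By \eqref{rel}, there is a section over the set of points of norm at
most $R$. We list the other points of $\Lam$ in order of non-decreasing
norm and extend the section to them one at a time. This will produce a
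homomorphism $s:L\to P$ with $\pi s=\mathrm{id}$. Its image contains
the generators of $P$, so $s$ is surjective and $\pi$ is injective.

Suppose then that $s$ is a section over $\Omega$ and that
$\lam\notin\Omega$ is the next point. Put $r=|\lam|$. We have
\begin{equation}\label{ball}
r>60D,\qquad
\{\mu\in\Lam\mid|\mu|<r\}\sub\Omega\sub\{\mu\in\Lam\mid|\mu|\leq r\}.
\end{equation}
Whenever $\nu$ and $\lam-\nu$ both lie in $\Omega$, put
$V_\nu=[sL^\nu,sL^{\lam-\nu}]$. Let $V$ be the sum of all these
modules. We shall show that $\pi$ maps $V$ bijectively onto $L^\lam$
and that its inverse extends $s$.

\smallskip
\emph{Step 1. $V$ is the sum of the $V_\nu$ with
$|\nu-\lam/3|\leq3D$.}

Call $\nu$ \emph{admissible} if $\nu,\lam-\nu\in\Omega$ and
$|\lam-\nu|\geq r/2-D$. Since $V_\nu=V_{\lam-\nu}$ and one of
$\nu,\lam-\nu$ has norm at least $r/2$, the module $V$ is the sum of
the $V_\nu$ with $\nu$ admissible.

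Let $\nu$ be admissible and put $\mu=\lam-\nu$. Consider a
decomposition $\mu=\mu_1+\mu_2$ in $\Lam$ with $|\mu_i-\mu/2|\leq D$.
We claim that $\mu_1$ and $\mu_2$ are admissible. Indeed
$|\mu_i|\leq r/2+D$, so $\mu_i\in\Omega$ and
$|\lam-\mu_i|\geq r/2-D$. Since $|\mu|\geq0.48r$, the parallelogram law
gives
$$\Big|\lam-\frac\mu2\Big|^2=\Big|\frac{\lam+\nu}2\Big|^2
=\frac{|\lam|^2+|\nu|^2}2-\frac{|\mu|^2}4
\leq0.9424\,r^2<(0.98\,r)^2.$$
Thus $|\lam-\mu_i|<0.98r+D<r$, so $\lam-\mu_i\in\Omega$. This proves
the claim.

By Proposition \ref{half}(iii) and \eqref{sec}, $sL^\mu$ is the sum of
the modules $[sL^{\mu_1},sL^{\mu_2}]$ over these decompositions. Since
$\nu+\mu_1=\lam-\mu_2$ and $\nu+\mu_2=\lam-\mu_1$ lie in $\Omega$, the
Jacobi identity and \eqref{sec} give
$$[sL^\nu,[sL^{\mu_1},sL^{\mu_2}]]\sub V_{\mu_1}+V_{\mu_2}.$$
Moreover $\mu/2-\lam/3=-(\nu-\lam/3)/2$, whence
$$|\mu_i-\lam/3|\leq\tfrac12|\nu-\lam/3|+D.$$
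After $j$ repetitions, $V_\nu$ is contained in a sum of modules
$V_{\nu'}$ with $|\nu'-\lam/3|\leq2^{-j}|\nu-\lam/3|+2D$. For large $j$
this proves Step 1.

\smallskip
Let $\Theta$ be the set of $\eta\in\Lam$ that lie within $3D$ of
$\lam/3$ or of $2\lam/3$. By Step 1, $V$ is the sum of the $V_\nu$ with
$\nu,\lam-\nu\in\Theta$.

\smallskip
\emph{Step 2. We have $[V,sL^0]\sub V$. If $\tau$ and $\lam+\tau$ lie
in $\Omega$, then $[V,sL^\tau]\sub sL^{\lam+\tau}$.}

The first assertion follows from the Jacobi identity and \eqref{sec}.
For the second, let $t\in\{1/3,2/3\}$. Then
$$|t\lam+\tau|^2=t|\lam+\tau|^2+(1-t)|\tau|^2-t(1-t)|\lam|^2
\leq\tfrac79r^2<(0.9\,r)^2.$$
So for $\eta\in\Theta$ we have $|\eta+\tau|<0.9r+3D<r$, and
$\eta+\tau\in\Omega$. If $\nu,\lam-\nu\in\Theta$, it follows that
$$[V_\nu,sL^\tau]\sub[sL^{\nu+\tau},sL^{\lam-\nu}]
+[sL^\nu,sL^{\lam-\nu+\tau}]\sub sL^{\lam+\tau}.$$

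\smallskip
\emph{Step 3. The module $K=V\cap\ker\pi$ is zero.}

Note that $K$ is $Q$-graded. Since $\pi$ is injective on the image of
$s$, Step 2 shows that $[K,sL^\tau]=0$ whenever
$\tau,\lam+\tau\in\Omega$. Choose $\de\in6\Lam$ with
$$\Big|\de+\frac{3D}r\lam\Big|\leq3\sqrt n=\frac D4.$$
Then $|\de|\leq13D/4$. For $|\tau|\leq2D$ we have $|\tau+\de|<r$ and
$$|\lam+\tau+\de|\leq(r-3D)+2D+D/4<r.$$
Therefore
\begin{equation}\label{inward}
[K,sL^{\tau+\de}]=0\qquad\text{for all $\tau\in\Lam$ with }
|\tau|\leq2D.
\end{equation}

Let $\al$ be an indivisible root and let $e\in L_\al^{-\de}$ be
invertible. Such an element exists by Lemma \ref{six}. Let
$f\in L_{-\al}^\de$ be an inverse of $e$, and consider the derivations
$E=\ad(se)$ and $F=\ad(sf)$ of $P$. By \eqref{inward} with $\tau=0$, we
have $FK=0$.

We construct a module containing $K$ to which Lemma \ref{sl2} applies.
For $\eta\in\Theta$ and $\be\in\Delta\cup\{0\}$, consider the string
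$$T=\bigoplus_{i\in\Z}L_{\be+i\al}^{\eta-i\de}.$$
It is stable under $\ad e$ and $\ad f$, and its non-zero terms have
$|i|\leq b\leq4$. For $|i|\leq5$, \eqref{ball} gives
$$|\eta-i\de|\leq\frac{2r}3+3D+\frac{65D}4<r.$$
So $s$ is defined on $T$, and by \eqref{sec} it intertwines $\ad e$ and
$\ad f$ on $T$ with $E$ and $F$. Let $M$ be the sum of the modules
$[sT,sT']$ over all pairs of such strings. Then $M$ is $Q$-graded,
contains $V$, and is stable under $E$ and $F$. The derivation $[E,F]$
acts on the part of $M$ of weight $\ga$ by $\pr{\ga}{\al}$, and
$\pr{\ga}{\al}\leq2b$ for every weight $\ga$ of $M$. Thus Lemma
\ref{sl2} applies to $M$, graded by $\pr{\ga}{\al}$.

It follows that $F$ is injective on $M_m$ for $m>0$. As $FK=0$, the
module $K$ has no weight $\ga$ with $\pr{\ga}{\al}>0$. This holds for
every indivisible $\al$, so $K$ has weight $0$. For $v\in K$ we now
have $Ev\in M_2$ and
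$$FEv=EFv-[E,F]v=0,$$
whence $Ev=0$. By (T2), we conclude that
\begin{equation}\label{outward}
[K,sL_\al^{-\de}]=0\qquad\text{for every indivisible root }\al.
\end{equation}

Finally, let $\be\in\Delta$ and $|\tau|\leq2D$. By Proposition
\ref{half}(i) and \eqref{sec},
$$sL_\be^\tau=[sL_\al^{-\de},\,sL_{\be-\al}^{\tau+\de}]$$
for an indivisible root $\al$. So $sL_\be^\tau$ commutes with $K$, by
\eqref{inward} and \eqref{outward}. These modules generate $P$ by Lemma
\ref{gen}. Hence $K$ is central in $P$, and $K=0$ by \eqref{nocentre}.

\smallskip
\emph{Step 4. The section extends to $\Omega\cup\{\lam\}$.}

By Proposition \ref{half}(iii), $\pi(V)=L^\lam$. By Step 3, the graded
map $\pi:V\to L^\lam$ is bijective. Define $s$ on $L^\lam$ to be its
inverse. To verify \eqref{sec} for $\mu,\nu,\mu+\nu\in\Omega\cup\{\lam\}$,
it is enough to check that $[sL^\mu,sL^\nu]\sub sL^{\mu+\nu}$, because
$\pi s$ is the identity.

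If $\mu,\nu\in\Omega$, the only new case is $\mu+\nu=\lam$, and it
holds by the definition of $V$. Otherwise we may assume that
$\mu=\lam$. Then $\nu\neq\lam$, since $|2\lam|>r$. So either $\nu=0$,
or both $\nu$ and $\lam+\nu$ lie in $\Omega$. Step 2 covers both cases.
\end{proof}

\begin{thm}[Finite presentation]\label{fp}
Let $L$ be a generalized Lie torus with universal covering
$\widehat L$. Then $\pi:P(\widehat L)\to\widehat L$ is an isomorphism.
If $k$ is Noetherian and the modules $L_\al^\sg$, $\al\in\Delta$, are
finitely generated, then $\widehat L$ is finitely presented. In
particular, the universal covering of every Lie torus is finitely
presented.
\end{thm}

\begin{proof}
By Lemma \ref{uce}, Theorem \ref{main} applies to $\widehat L$. So
$\pi$ is a covering of $\widehat L$, and hence an isomorphism.

Under the finiteness assumptions, the modules $\widehat L_\al^\sg$,
$\al\in\Delta$, are finitely generated by Lemma \ref{uce}. The modules
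$\widehat L_0^\lam$ are then finitely generated by Proposition
\ref{half}(ii). Thus $\widehat L^{\leq R}$ is a finitely presented
$k$-module. Choose a finite set of homogeneous generators of this
module. By bilinearity, it suffices to impose \eqref{rel} on them.
\end{proof}

\begin{cor}\label{crit}
Under the finiteness assumptions of Theorem \ref{fp}, $L$ is finitely
presented if and only if the kernel of $\widehat L\to L$ is a finitely
generated $k$-module.
\end{cor}

\begin{proof}
A quotient of a finitely presented Lie algebra is finitely presented
exactly when the kernel is finitely generated as an ideal. Here the
kernel is central.
\end{proof}

We end this section by noting that a centreless generalized Lie torus
is determined by its part of degree at most $R$.

\begin{cor}
Let $L$ and $L'$ be centreless generalized Lie tori of nullity $n$. Let
$\varphi:L^{\leq R}\to(L')^{\leq R}$ be a $\Lam$-graded linear bijection
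that preserves the brackets occurring in \eqref{rel}. Then $\varphi$
extends to an isomorphism $L\to L'$.
\end{cor}

\begin{proof}
The map $\varphi$ induces an isomorphism $P(L)\to P(L')$. By Theorem
\ref{main}, $L$ and $L'$ are the quotients of these algebras by their
centres.
\end{proof}

\section{Applications}\label{appl}

In this section $k$ is a field of characteristic zero.

\subsection{Cores of extended affine Lie algebras}

We recall the following results of Neher \cite{Ne04a,Ne04b,Ne11}. Let
$L$ be a centreless Lie torus. Its centroid is the group algebra
$\bigoplus_{\xi\in\Gamma}k\chi^\xi$ of a subgroup $\Gamma\sub\Lam$. For
$\theta\in\Hom(\Lam,k)$, let $\partial_\theta$ be the derivation that
acts on $L^\lam$ by $\theta(\lam)$. The algebra of skew centroidal
derivations of $L$ is
$$\SCDer(L)=\bigoplus_{\xi\in\Gamma}
\{\chi^\xi\partial_\theta\mid\theta(\xi)=0\}.$$
The universal covering of $L$ is $L\oplus\SCDer(L)^*$, where $*$
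denotes the graded dual. The core of a tame EALA is a Lie torus. It has
the form $L\oplus\mathcal D^*$, where $L$ is the centreless core and
$\mathcal D$ is a graded subalgebra of $\SCDer(L)$, and it is the
quotient of the universal covering given by restricting functionals to
$\mathcal D$.

\begin{thm}\label{cores}
Let $L$ be a centreless Lie torus of nullity $n\geq1$.

{\rm(i)} $L$ is finitely presented if and only if $n=1$ or the centroid
of $L$ is $k$.

{\rm(ii)} The core $L\oplus\mathcal D^*$ of a tame EALA is finitely
presented if and only if $\mathcal D$ has finite codimension in
$\SCDer(L)$.
\end{thm}

\begin{proof}
Apply Corollary \ref{crit}. In (ii), the kernel of the universal
covering is $(\SCDer(L)/\mathcal D)^*$. In (i), it is $\SCDer(L)^*$.
The component of $\SCDer(L)$ of degree $\xi\in\Gamma$ has dimension $n$
for $\xi=0$ and dimension $n-1$ otherwise. Since $\Gamma$ is either
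trivial or infinite, $\SCDer(L)$ is finite-dimensional exactly when
$n=1$ or $\Gamma=0$.
\end{proof}

\subsection{Jordan tori}

A \emph{Jordan torus} is a unital $\Lam$-graded Jordan algebra whose
homogeneous spaces have dimension at most one, whose non-zero
homogeneous elements are invertible, and whose support generates
$\Lam$. Examples are the plus algebras of quantum tori and the Albert
torus. The Tits--Kantor--Koecher algebra of a Jordan torus is a Lie
torus of type $A_1$, see \cite{Yo00}.

For any unital Jordan algebra $J$, the universal covering of its
Tits--Kantor--Koecher algebra is
$$\fs(J)=(\fsl_2\otimes J)\oplus\{J,J\},$$
where $\{J,J\}$ is the quotient of $\bigwedge^2J$ by the span of the
elements $xy\wedge z+yz\wedge x+zx\wedge y$, see \cite{ABG00}. This
construction is functorial. The subalgebra $\fsl_2\otimes1$ commutes
with $\{J,J\}$, and
\begin{equation}\label{tkk}
[g\otimes x,h\otimes y]=[g,h]\otimes xy+\kappa(g,h)\{x,y\},
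\end{equation}
where $\kappa$ is a non-zero multiple of the Killing form and $\{x,y\}$
is the class of $x\wedge y$.

\begin{thm}\label{jordan}
Every Jordan torus is finitely presented as a unital Jordan algebra.
\end{thm}

\begin{proof}
Let $J$ be a Jordan torus. By Theorem \ref{fp}, $\fs(J)$ is finitely
presented. A finite set of generators lies in the image of $\fs(J')$
for some finitely generated unital subalgebra $J'$, and then $J'=J$. So
$J=A/I$, where $A$ is the free unital Jordan algebra on a finite set
$X$.

The subalgebra of $\fs(A)$ generated by the spaces $\fsl_2\otimes x$,
$x\in X\cup\{1\}$, is an $\fsl_2$-submodule. It therefore has the form
$(\fsl_2\otimes A')\oplus C$ with $A'\sub A$ and $C\sub\{A,A\}$. By
\eqref{tkk}, $A'$ is a subalgebra of $A$. Hence $A'=A$, and then
$C=\{A,A\}$. Thus $\fs(A)$ is finitely generated.

Consequently the kernel $(\fsl_2\otimes I)\oplus\{I,A\}$ of
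$\fs(A)\to\fs(J)$ is finitely generated as an ideal. Its generators lie
in $(\fsl_2\otimes I_0)\oplus\{I_0,A\}$ for some finitely generated
ideal $I_0\sub I$ of $A$. This last space is an ideal, being the kernel
of $\fs(A)\to\fs(A/I_0)$. It follows that $I=I_0$.
\end{proof}

\end{document}
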